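\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\begin{document}
\title{The constant-field Dirac determinant as a sharp bound\\
for space-time dependent backgrounds with the same flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We compare the Dirac effective action in a periodic gauge field
with its value in the constant field that carries the same flux. The
fluctuation may be non-Abelian, arbitrarily strong, and dependent on all the
Euclidean coordinates. In $2+1$ dimensions we prove that the constant field
uniquely minimizes the heat trace at every proper time, and hence the real
part of the effective action. In $3+1$ dimensions, for a purely magnetic mean
field of any strength and any mass, it uniquely minimizes the chiral
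condensate and the Pauli-Villars effective action. For a general mean field,
in any dimension, the latter conclusions hold when that field is smaller than
a fixed multiple of the squared mass. The proofs rest on a family of sum
rules which includes the chiral anomaly and the Chern-Simons current.
\end{abstract}
\maketitle

\section{Introduction}
The determinant of a Dirac field in a constant electromagnetic background is
one of the oldest non-perturbative results of Quantum Field
Theory~\cite{HE,schwinger}. Together with its $2+1$ dimensional
version~\cite{redlich}, it is a standard test for particle path-integral
methods. Fosco, S\'anchez-Guill\'en and V\'azquez~\cite{FSV} used Migdal's
first-order representation~\cite{migdal} to evaluate the $2+1$ dimensional
determinant, along with the chiral anomaly and the Chern-Simons current. They
later treated constant fields in even dimensions~\cite{FSV2}.

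For general backgrounds one must rely on inequalities. In two and three
dimensions, reflection positivity bounds the determinant by its value at zero
field~\cite{BFS}, a bound which takes no account of the flux. A comparison of
heat traces with the zero-field case was conjectured in~\cite{HSS}, and fails
when a general scalar potential is allowed~\cite{AS}. Fry obtained further
bounds for static magnetic fields~\cite{fry}. The problem at fixed, non-zero
flux was raised by Cangemi, D'Hoker and Dunne~\cite{CDD1,CDD2}. They found
that the uniform field has the lowest energy within one solvable family of
static profiles, and asked whether other inhomogeneous fields could do
better.

In this article we show that the constant-field determinant considered
in~\cite{FSV} is the exact maximum of the modulus of the determinant over all
periodic backgrounds with the same flux. We also prove versions of this
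statement in four and higher dimensions. Our subject is the comparison at
non-zero flux, for fields which need not be static, unidirectional, weak or
slowly varying.

The anomaly and the Chern-Simons current supply the method. They belong to a
family of correlation functions of the velocity, $\dot x_\mu=\gamma_\mu$ in
Migdal's representation, which depend only on the flux. One combination of
these equals the constant-field heat trace, and we bound that combination by
the true heat trace. The idea of obtaining spectral bounds from the index of
a family of twisted Dirac operators is due to Vafa and Witten~\cite{VW}. The
sum rules are an instance of the superconnection Chern
character~\cite{quillen}, and H\"older estimates for such ordered traces are
familiar from~\cite{JLO}. What has to be added are estimates that remain
sharp for a polarized spin. They are three- and four-point relatives of the
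known inequalities for the Duhamel two-point function~\cite{duhamel}.

The plan is the following. In section~\ref{sec:setup} we state the bounds and
derive the sum rules. Section~\ref{sec:three} deals with $2+1$ dimensions,
and section~\ref{sec:four} with a mean magnetic field in $3+1$ dimensions.
General mean fields are considered in section~\ref{sec:gen}.
Section~\ref{sec:concl} contains our conclusions and the cases left open.

\section{Heat trace in a periodic background}\label{sec:setup}
\subsection{Definitions and statement of the bounds}
We work in $d\geq2$ Euclidean dimensions, with Hermitian $\gamma$ matrices,
and absorb the charge in the gauge field
\begin{equation}
A_\mu(x)=-\tfrac12\bar F_{\mu\nu}x_\nu+a_\mu(x)\;.
\end{equation}
Here $a_\mu$ is any smooth Hermitian $N\times N$ matrix field, periodic on
some lattice, and $\bar F$ is a constant Abelian field whose fluxes through
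the faces of the cell are multiples of $2\pi$. For $N=1$ this is the general
gauge field on a torus. We choose orthogonal axes in which the only
independent components of $\bar F$ are $\bar F_{2j-1,2j}=b_j\geq0$, and put
$|b|=\sum_jb_j$. With $\Pi_\mu=-i\partial_\mu-A_\mu$ and
$F_{\mu\nu}=-i[\Pi_\mu,\Pi_\nu]$, let
\begin{equation}
{\cal D}=\gamma_\mu\Pi_\mu\;,\qquad
H={\cal D}^2=\Pi^2+i\sum_{\mu<\nu}\gamma_\mu\gamma_\nu F_{\mu\nu}\;.
\end{equation}
Migdal's integral represents $e^{-T(i{\cal D}+m)}$, and $e^{-tH}$ is the
Gaussian average of $e^{-iT{\cal D}}$ over $T$, with variance $2t$. We shall
work with the operators themselves, so that no formal measure is involved.

Let $K(t)$ be the cell average of $\tr\langle x|e^{-tH}|x\rangle$. For $a=0$
it takes Schwinger's value
\begin{equation}
\bar K(t)=\frac{N\,2^{[d/2]}}{(4\pi t)^{d/2}}\prod_j tb_j\coth(tb_j)\;.
\end{equation}
The standard small-$t$ expansion gives $K-\bar K=O(t^{2-d/2})$. For $m>0$ and
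a weight $w>0$, we define
\begin{equation}\label{eq:gamma}
\delta\Gamma_w=\frac12\int_0^\infty dt\,w(t)\,e^{-tm^2}
\left[K(t)-\bar K(t)\right]\;.
\end{equation}
For $d\leq3$ and $w=1/t$, this is the change in $-\ln|\det(i{\cal D}+m)|$ per
unit volume due to $a$. The weights $w=(1-e^{-tM^2})^r/t$ give its
Pauli-Villars version with $r$ subtractions. For $w=1$, $2m\,\delta\Gamma_w$
is the change in the condensate, by which we mean the cell average of
$\re\tr\langle x|(i{\cal D}+m)^{-1}|x\rangle$.

If $F\equiv\bar F$, then $a$ is a pure gauge on ${\mathbb R}^d$ and
$K=\bar K$. For {\em every other\/} background we shall prove the following
statements.
\begin{itemize}
\item[(A)] If $d=3$, then $K(t)>\bar K(t)$ for all $t>0$.
\item[(B)] If $d=4$, $b_1>0$ and $b_2=0$, then for all $m>0$
\begin{equation}\label{eq:B}
\int_0^\infty dt\;t\,e^{-tm^2}\left[K(t)-\bar K(t)\right]>0\;.
\end{equation}
Consequently $\delta\Gamma_w>0$ for $w=1$, and for the Pauli-Villars weights
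with $r=1,2$ and any $M>0$.
\item[(C)] For any $d$ and $\bar F$, there are positive constants
$\epsilon_d$ and $C_d$, depending only on $d$, with the following properties.
If $t|b|\leq\epsilon_d$, then $K(t)>\bar K(t)$. If $m^2\geq C_d|b|$ and
$t^{-d}w(t)$ is non-increasing, then $0<\delta\Gamma_w\leq\infty$. This
includes $w=1$ and the Pauli-Villars weights with $r\leq d+1$.
\end{itemize}

An odd dimension is reduced to an even one by adding a coordinate on which
nothing depends, which multiplies both $K$ and $\bar K$ by $2(4\pi t)^{-1/2}$.
The condition on $w$ in (C) is preserved under this step. From now on we
therefore take $d=2n$.

\subsection{Sum rules, chiral anomaly and Chern-Simons current}
By the Bloch decomposition, $K(t)=\int_k\Tr\rho$. Here $\int_k$ stands for
$\int d^dk/(2\pi)^d$ over the Brillouin zone, and $\rho=e^{-tH}$ is the heat
operator on the torus, with $\Pi$ replaced by $\Pi+k$. It is positive and of
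trace class. We introduce one spin for each plane:
\begin{equation}
\psi_j=\tfrac12(\gamma_{2j-1}-i\gamma_{2j})\;,\qquad
\sigma_j=[\psi_j^\dagger,\psi_j]=-i\gamma_{2j-1}\gamma_{2j}\;,\qquad
\gamma_*=\prod_j\sigma_j\;.
\end{equation}
The chirality $\gamma_*$ commutes with $\rho$. Separating the mean Zeeman
term, we have
\begin{equation}\label{eq:V}
H=V-\sum_jb_j\sigma_j\;,\qquad
[V,\gamma_\mu]=-2i(F-\bar F)_{\mu\nu}\gamma_\nu\;.
\end{equation}

For an even number of operators $X_i$ linear in the $\gamma$ matrices, and
$1>s_1>\dots>s_r>0$, we set
\begin{equation}
\langle X_1(s_1)\cdots X_r(s_r)\rangle=
\Tr\left[\gamma_*\rho^{1-s_1}X_1\rho^{s_1-s_2}\cdots X_r\rho^{s_r}\right]\;,
\end{equation}
and extend the definition antisymmetrically to other orderings. By cyclicity
of the trace, this function is invariant under rotations of the circle
${\mathbb R}/{\mathbb Z}$ on which the times lie. For each set $I$ of planes,
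let
\begin{equation}\label{eq:TI}
T_I=\int\prod_{j\in I}ds_j\,ds_j'\;
\Big\langle\prod_{j\in I}\psi_j^\dagger(s_j)\psi_j(s_j')\Big\rangle\;,
\end{equation}
with each time running over $[0,1]$. By antisymmetry,
$\psi_j^\dagger(s)\psi_j(s')$ may be replaced here by
$-\frac i2\gamma_{2j-1}(s)\gamma_{2j}(s')$.

When $\rho$ commutes with all the $\sigma_j$, the integrand is a sum over
{\em spin histories}. For $j\in I$, $\sigma_j=-1$ on the arc that runs from
$s_j'$ to $s_j$, and $\sigma_j=1$ elsewhere. The other spins are constant and
are summed over. Each history carries the sign $\prod_{j\notin I}\sigma_j$,
since for $j\in I$ the sign from $\gamma_*$ cancels the one from the
ordering.

With $c_j=tb_j$, the sum rules are
\begin{equation}\label{eq:sum}
\int_kT_I=\frac{N}{(4\pi t)^n}\prod_{j\notin I}2c_j\;.
\end{equation}
For $I=\emptyset$ this is the integrated chiral anomaly. For a three
dimensional field and $I=\{2\}$, it fixes $\int_k\Tr\sigma_1\rho$, which is
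the proper-time integrand of the mean Chern-Simons current.

To derive (\ref{eq:sum}) we follow~\cite{quillen}. Put
${\mathbb A}=d_k+\sqrt t\,{\cal D}$, where $d_k$ is the exterior derivative
in $k$ and the $dk_\mu$ anticommute with the $\gamma$ matrices. Then
${\mathbb A}^2=tH+\sqrt t\,dk_\mu\gamma_\mu$. By the Duhamel expansion, the
coefficient of $\prod_{j\in I}dk_{2j-1}dk_{2j}$ in the supertrace
${\rm Str}\,e^{-{\mathbb A}^2}$, defined with $\gamma_*$, is a fixed non-zero
multiple of $T_I$. Now replace $a$ by $\lambda a$. Since
$\partial_\lambda{\mathbb A}^2=\{{\mathbb A},\partial_\lambda{\mathbb A}\}$,
and the supertrace vanishes on supercommutators of operators,
\begin{equation}
\partial_\lambda\,{\rm Str}\,e^{-{\mathbb A}^2}
=\sqrt t\;d_k\,{\rm Str}\big(\gamma_\mu a_\mu\,e^{-{\mathbb A}^2}\big)\;.
\end{equation}
The last supertrace is periodic in $k$, because a shift by a reciprocal
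vector $q$ is a conjugation by $e^{iq\cdot x}$. Hence $\int_kT_I$ does not
depend on $\lambda$. At $\lambda=0$ the trace factorizes. The operator
$\Pi^2$ contributes $N(4\pi t)^{-n}\prod_jc_j/\sinh c_j$. A plane in $I$
contributes $\int_0^1du\,e^{c_j(1-2u)}=\sinh c_j/c_j$, and any other plane
contributes $2\sinh c_j$. This gives (\ref{eq:sum}).

We combine the sum rules using the coefficients of the tangent line to
$c\coth c$,
\begin{equation}
\alpha(c)=\frac{c^2}{\sinh^2c}\;,\qquad
\beta(c)=\coth c-\frac{c}{\sinh^2c}\;,\qquad \alpha+\beta c=c\coth c\;.
\end{equation}
They satisfy $0<\alpha\leq1$ and $0\leq\beta<1$. With $\kappa=e^{-2c}$, an
elementary integration gives
\begin{equation}\label{eq:mom}
2\alpha\int_0^1du\,(1-u)\kappa^u=1-\beta\;,\qquad
2\alpha\int_0^1du\,u\,\kappa^{u-1}=1+\beta\;.
\end{equation}
Defining
\begin{equation}
\Lambda=\sum_I\;\prod_{j\in I}2\alpha(c_j)\prod_{j\notin I}\beta(c_j)\;T_I\;,
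\qquad Q=\Tr\rho-\re\Lambda\;,
\end{equation}
we obtain from (\ref{eq:sum}) the exact identity
\begin{equation}\label{eq:master}
K(t)-\bar K(t)=\int_kQ\;.
\end{equation}
The rest of the article consists of lower bounds for $Q$, at fixed $k$.

\subsection{Estimates for ordered traces}\label{sec:est}
We write $\|\cdot\|_p$ for the Schatten norms~\cite{simon}. If $\|E\|\leq1$,
$0\leq\theta\leq1$ and $0<\ell\leq\frac12$, then
\begin{equation}\label{eq:interp}
\big\|\rho^{\theta\ell}E\rho^{(1-\theta)\ell}\big\|_{1/\ell}\leq
\left[\Tr E^\dagger\rho^\theta E\rho^{1-\theta}\right]^\ell\;.
\end{equation}
This is complex interpolation for $\rho^{\theta z/2}E\rho^{(1-\theta)z/2}$ at
$z=2\ell$, between the operator norm on $\re z=0$ and the Hilbert-Schmidt
norm on $\re z=1$.

Consider now a trace with contractions $E_1,\dots,E_r$ inserted on the
circle, separated by arcs of lengths $s_i$. Divide the circle into segments
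of lengths $\ell_i\leq\frac12$, so that $E_i$ lies in the $i$-th segment and
cuts it in the proportion $\theta_i:1-\theta_i$. H\"older's inequality and
(\ref{eq:interp}) give
\begin{equation}\label{eq:holder}
\left|\Tr\rho^{s_1}E_1\cdots\rho^{s_r}E_r\right|\leq\prod_i
\left[\Tr E_i^\dagger\rho^{\theta_i}E_i\rho^{1-\theta_i}\right]^{\ell_i}\;.
\end{equation}

To measure the size of each factor, fix $\lambda,\lambda'>0$ and work in an
eigenbasis of $\rho$. With $x_i=\rho_i/\lambda$ and $y_l=\rho_l/\lambda'$, we
define
\begin{equation}\label{eq:f}
f(\theta)=\sum_{i,l}|E_{il}|^2
\left[\theta x_i+(1-\theta)y_l-x_i^\theta y_l^{1-\theta}\right]\;,\qquad
h=\big\|\lambda^{-1/2}\rho^{1/2}E-\lambda'^{-1/2}E\rho^{1/2}\big\|_2\;.
\end{equation}
The function $f$ is concave, vanishes at $0$ and $1$, and has
$f(\frac12)=h^2/2$. Therefore
\begin{equation}\label{eq:fh}
f(\theta)\geq\min(\theta,1-\theta)\,h^2\;,\qquad
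\bar f\equiv\int_0^1d\theta\,f(\theta)\leq\tfrac12h^2\;.
\end{equation}

\section{Backgrounds in $2+1$ dimensions}\label{sec:three}
We regard the field as four dimensional, with $c_2=0$, and drop the index $1$
from $\psi$, $\sigma$, $b$ and $c$. Let $P=\psi^\dagger\psi$,
$Z_\uparrow=\Tr P\rho$ and $Z_\downarrow=\Tr(1-P)\rho$.

Since $\gamma_4$ commutes with $\rho$, its time in (\ref{eq:TI}) is
immaterial. We move it next to $\gamma_3$, where the pair produces
$\sigma_2/2$, and rotate the circle so that this point lies at $s=0$. This
yields $\Lambda=\beta(Z_\uparrow-Z_\downarrow)+2\alpha W$, with
\begin{equation}\label{eq:W}
W=\int dr\,du\left[\Tr\sigma\rho^r\psi^\dagger\rho^u\psi\rho^s
-\Tr\sigma\rho^r\psi\rho^u\psi^\dagger\rho^s\right]\;,
\end{equation}
where $r,u\geq0$ and $s=1-r-u\geq0$. We shall show that, for any $\kappa>0$,
\begin{equation}\label{eq:three}
\re\Tr\sigma\rho^r\psi^\dagger\rho^u\psi\rho^s\leq
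Y(u)\equiv(1-u)\kappa^uZ_\uparrow+u\kappa^{u-1}Z_\downarrow\;.
\end{equation}

If $r,s\leq\frac12$, then by (\ref{eq:interp}) the trace is at most
\begin{equation}
\|\rho^rP\|_{1/r}\,\|\rho^{u/2}(1-P)\|_{2/u}^2\,\|P\rho^s\|_{1/s}
\leq Z_\uparrow^{1-u}Z_\downarrow^u\leq Y(u)\;.
\end{equation}
Otherwise we may assume $s>\frac12$, because complex conjugation exchanges
$r$ and $s$. Now (\ref{eq:interp}) no longer applies. Instead, we define two
Hilbert-Schmidt operators $\delta$ and $\varepsilon$ by
\begin{equation}
\rho^r\sigma\rho^{1/2-r}=\sigma\rho^{1/2}+\delta\;,\qquad
\kappa^{-u}\rho^u\psi\rho^{1/2-u}=\psi\rho^{1/2}+\varepsilon\;.
\end{equation}
Write $(X,X')=\Tr X^\dagger X'$, $x_i=\rho_i/\kappa$ and $y_l=\rho_l$. Using
$\psi\sigma=\psi$, we find
\begin{align}
\kappa^{-u}\Tr\sigma\rho^r\psi^\dagger\rho^u\psi\rho^s
&=\big(\sigma\rho^{1/2}+\delta,\;
\psi^\dagger(\psi\rho^{1/2}+\varepsilon)\big)\nonumber\\
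&=\sum_{i,l}|\psi_{il}|^2x_i^uy_l^{1-u}
+(\delta,P\rho^{1/2})+(\delta,\psi^\dagger\varepsilon)\;.\label{eq:split}
\end{align}

The second term is negative, and it controls the third. To see this, let
$f_\sigma$ be the function (\ref{eq:f}) for $E=\sigma$ and
$\lambda=\lambda'=1$. Direct evaluation gives
\begin{equation}
(\delta,\rho^{1/2})=0\;,\qquad(\delta,\sigma\rho^{1/2})=-f_\sigma(r)\;,\qquad
\|\delta\|_2^2=2f_\sigma(r)-f_\sigma(2r)\;.
\end{equation}
Concavity and $f_\sigma(1)=0$ imply
$f_\sigma(2r)\geq\frac{1-2r}{1-r}f_\sigma(r)$, so that
$f_\sigma(r)\geq(1-r)\|\delta\|_2^2$. As $P=(1+\sigma)/2$, the real part of
the last two terms in (\ref{eq:split}) is at most
\begin{equation}
-\frac{1-r}{2}\|\delta\|_2^2+\|\delta\|_2\|\varepsilon\|_2
\leq\frac{\|\varepsilon\|_2^2}{2(1-r)}\leq(1-u)\|\varepsilon\|_2^2\;,
\end{equation}
where we used $(1-r)(1-u)\geq s>\frac12$. Finally,
$\|\varepsilon\|_2^2=\sum|\psi_{il}|^2(x_i^u-y_l^u)^2y_l^{1-2u}$, and for
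$0<u<\frac12$
\begin{equation}\label{eq:amgm}
x^uy^{1-u}+(1-u)(x^u-y^u)^2y^{1-2u}\leq ux+(1-u)y\;.
\end{equation}
Indeed, (\ref{eq:amgm}) is a rearrangement of the arithmetic-geometric mean
inequality $(1-u)x^{2u}y^{1-2u}\leq ux+(1-2u)x^uy^{1-u}$, and it is strict
unless $x=y$. Summing it with the weights $|\psi_{il}|^2$ proves
(\ref{eq:three}).

The substitution $\psi\leftrightarrow\psi^\dagger$, $\sigma\to-\sigma$,
$\kappa\to1/\kappa$ bounds the second term in (\ref{eq:W}), including its
sign, by $Y(1-u)$. Thus $\re W\leq\int_0^1du\,Y(u)$. For $\kappa=e^{-2c}$,
(\ref{eq:mom}) gives
\begin{equation}
\re\Lambda\leq\beta(Z_\uparrow-Z_\downarrow)+(1-\beta)Z_\uparrow
+(1+\beta)Z_\downarrow=\Tr\rho\;,
\end{equation}
that is, $Q\geq0$. If $Q=0$, the strictness of (\ref{eq:amgm}) forces
$\rho\psi=\kappa\psi\rho$. Then $V$ commutes with $\gamma_1$ and $\gamma_2$,
and in three dimensions (\ref{eq:V}) gives $F\equiv\bar F$. By
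(\ref{eq:master}), this proves (A).

In particular, every periodic background in $2+1$ dimensions with mean field
$b$ satisfies, per unit volume,
\begin{equation}\label{eq:det3}
-\ln\left|\frac{\det(i{\cal D}+m)}{\det(\gamma\cdot\partial+m)}\right|
\;\geq\;N\int_0^\infty\frac{dt}{t}\,\frac{e^{-tm^2}}{(4\pi t)^{3/2}}
\left[tb\coth(tb)-1\right]\;,
\end{equation}
with equality only for the constant field.

\section{Mean magnetic field in $3+1$ dimensions}\label{sec:four}
We keep $c_2=0$ and the notation of the previous section, with $b>0$ and
$\kappa=e^{-2c}$, but the fluctuation is now an arbitrary four dimensional
field. Thus $\Lambda=2\beta T_{\{2\}}+4\alpha T_{\{1,2\}}$ contains a genuine
four-point function. We split it into a sum over spin histories, which we
bound at each $t$, and a remainder, which has the right sign after
integration over $t$.

\subsection{Separation of the spin histories}
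We label the four spin states by $\nu=(\sigma_1,\sigma_2)$, and denote by
$\rho^s_{\nu\nu'}$ the blocks of $\rho^s$, which act on coordinates and
color. Let $p,q$ run over the two states of positive chirality, and
$\dot p,\dot q$ over the other two. Then
\begin{equation}\label{eq:T12}
T_{\{1,2\}}=\frac12\int ds_1ds_2ds_3\sum_{p,q,\dot p,\dot q}\Tr\left[
\rho^{s_1}_{pp}\rho^{s_2}_{\dot p\dot p}\rho^{s_3}_{qq}\rho^{s_4}_{\dot q\dot q}
-\rho^{s_1}_{pq}\rho^{s_2}_{\dot p\dot q}\rho^{s_3}_{qp}\rho^{s_4}_{\dot q\dot p}
\right]\;,
\end{equation}
where the $s_i\geq0$ are the arc lengths, with $\sum s_i=1$.

To see this, note that the sum over the orderings of the insertions is a
multilinear form in the spin matrices $X_1,\dots,X_4$ on the arcs, which have
alternating chirality. It is antisymmetric in the four $\gamma$ matrices, and
hence invariant under $SU(2)\times SU(2)$. It is therefore a combination of
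the products of $\tr X_1\tr X_3$ or $\tr X_1X_3$ with $\tr X_2\tr X_4$ or
$\tr X_2X_4$, and is determined by its values on diagonal matrices. On those
it is the sum over the histories in which each spin flips twice. These are
the sequences $(p,\dot p,q,\dot q)$ other than those with both $p=q$ and
$\dot p=\dot q$, in agreement with (\ref{eq:T12}). The factor $\frac12$
accounts for the two choices of an initial arc of positive chirality.

The terms with $p=q$ and $\dot p=\dot q$ cancel in (\ref{eq:T12}). After
removing them, we write $T_{\{1,2\}}=T_{\rm h}-{\cal N}$, where $T_{\rm h}$
and ${\cal N}$ come from the first and second products. Accordingly,
\begin{equation}\label{eq:QN}
Q=Q_{\rm h}+4\alpha\re{\cal N}\;,\qquad
Q_{\rm h}=\Tr\rho-2\beta T_{\{2\}}-4\alpha\re T_{\rm h}\;.
\end{equation}

Put $\lambda_\nu=1$ if $\sigma_1=1$ and $\lambda_\nu=\kappa$ if
$\sigma_1=-1$, and let $z_\nu=\Tr\rho_{\nu\nu}/\lambda_\nu$. The four states
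are the corners of a square. To each edge $\nu\nu'$ we attach the quantities
(\ref{eq:f}), with $E=|\nu\rangle\langle\nu'|$, $\lambda=\lambda_\nu$ and
$\lambda'=\lambda_{\nu'}$. Reversing an edge replaces $\theta$ by $1-\theta$,
and leaves $h$ and $\bar f$ unchanged. We use the labels $\uparrow$ and
$\downarrow$ for the flips of $\sigma_2$ at $\sigma_1=1$ and $\sigma_1=-1$,
and the labels $\pm$ for the flips of $\sigma_1$ at $\sigma_2=\pm1$. The
matrix $E$ of the edge $\downarrow$ is the product of those of the other
three edges, so the Leibniz rule gives
\begin{equation}\label{eq:tri}
h_\downarrow\leq h_++h_\uparrow+h_-\;.
\end{equation}

For a history which spends a time $s_i$ in the state $\nu_i$, we define
\begin{equation}
J=\sum_{i=1}^4s_iz_{\nu_i}
-\re\Tr\prod_{i=1}^4\lambda_{\nu_i}^{-s_i}\rho^{s_i}_{\nu_i\nu_i}\;.
\end{equation}
Applying (\ref{eq:holder}), and then the arithmetic-geometric mean inequality
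with the weights $\ell_i$, we get
\begin{equation}\label{eq:J}
J\geq\sum_{i=1}^4\ell_if_i(\theta_i)\geq0\;,
\end{equation}
where $f_i$ belongs to the edge crossed at the $i$-th flip.

The bound (\ref{eq:J}) remains true for non-overlapping segments of lengths
$0\leq\ell_i\leq\frac12$ which do not cover the circle. Indeed, each gap can
be absorbed by its two neighbors without exceeding the length $\frac12$. In
this process $\ell f(\theta)$ cannot decrease, since it is a non-negative,
concave and homogeneous function of $\theta\ell$ and $(1-\theta)\ell$. In
particular, a segment of half-width $v\leq\frac14$ centered at a flip
contributes $vh^2$.

Let $u$ be the length of the arc on which $\sigma_1=-1$, which we call the
down arc. Let ${\mathbb E}_u$ be the average over the times of $\psi_2$ and
$\psi_2^\dagger$, which are independent and uniform. At any given time,
$\sigma_2=\pm1$ with equal probability, so that
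\begin{equation}
\re T_{\rm h}=\int_0^1du\left[\tfrac12Y(u)-\kappa^u\,{\mathbb E}_uJ\right]\;.
\end{equation}
In $T_{\{2\}}$, conservation of chirality leaves only diagonal blocks, and
\begin{equation}
T_{\{2\}}=\tfrac12(Z_\uparrow-Z_\downarrow)-\bar f_\uparrow
+\kappa\bar f_\downarrow\;.
\end{equation}
By (\ref{eq:mom}), $Z_\uparrow$ and $Z_\downarrow$ cancel in $Q_{\rm h}$:
\begin{equation}\label{eq:Qh}
Q_{\rm h}=4\alpha\int_0^1du\,\kappa^u\,{\mathbb E}_uJ
+2\beta\bar f_\uparrow-2\beta\kappa\bar f_\downarrow\;.
\end{equation}

\subsection{Positivity of the sum over histories}
The last term in (\ref{eq:Qh}) has the wrong sign. We shall control it by
proving
\begin{equation}\label{eq:key}
{\mathbb E}_uJ\geq\frac u2\,\bar f_\downarrow\;,\qquad0<u<1\;.
\end{equation}

Suppose first that the down arc contains at least one flip of $\sigma_2$,
which has probability $u(2-u)$. Whether it contains one flip or two, the
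fraction $\theta$ of the arc on which $\sigma_2=1$ is uniformly distributed.
If there is one flip, we take the whole arc as its segment. If there are two,
we cut the piece between them in the ratio of the two outer pieces, which
gives two segments with the same $\theta$. When $u>\frac12$ we shrink the
segments about their flips by the factor $1/(2u)$. By (\ref{eq:J}), these
histories contribute to ${\mathbb E}_uJ$ at least
\begin{equation}
u(2-u)\min(u,\tfrac12)\,\bar f_\downarrow\;.
\end{equation}
This proves (\ref{eq:key}) for $u\geq1-1/\sqrt2$. For smaller $u$, which we
now assume, it remains to obtain from the other histories the amount
$g\bar f_\downarrow$, where
\begin{equation}
g=\frac u2\,(1-4u+2u^2)\;.
\end{equation}

In the other histories, both flips of $\sigma_2$ lie outside the down arc.
They cut its complement into consecutive pieces $r_1,r_2,r_3$. The sum
$S=r_1+r_3$ has the measure $2S\,dS$ on $[0,1-u]$. Independently of the
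lengths, the two flips of $\sigma_1$ are both of type $+$ or both of type
$-$, with equal probability. Let $\xi=r_1/S$ and
\begin{equation}
v=\min(u,S,\tfrac14)\;,\qquad v'=\min\big((S-u)_+,\,1-u-S,\,\tfrac14\big)\;.
\end{equation}
At the two ends of $r_1$ we center segments of half-width $\xi v$ at the flip
of $\sigma_1$, and $\xi v'$ at the flip of $\sigma_2$. We do the same at the
ends of $r_3$, with $1-\xi$ in place of $\xi$. The segments do not overlap,
because $v\leq u$, $v'\leq r_2$ and $v+v'\leq S$. Hence
$J\geq vh_\pm^2+v'h_\uparrow^2$, and these histories contribute at least
\begin{equation}\label{eq:R}
R=e_1(h_+^2+h_-^2)+e_2h_\uparrow^2\;,\qquad
e_1=\int_0^{1-u}dS\,S\,v\;,\quad e_2=\int_0^{1-u}dS\,2S\,v'\;.
\end{equation}
By (\ref{eq:fh}), (\ref{eq:tri}) and the Cauchy-Schwarz inequality,
$2\bar f_\downarrow\leq h_\downarrow^2\leq(2/e_1+1/e_2)R$. It is therefore
enough to check that
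\begin{equation}\label{eq:num}
\frac{g}{e_1}+\frac{g}{2e_2}\leq1\;.
\end{equation}

For $u\leq\frac14$ the integrals are $e_1=\frac u2(1-2u+\frac23u^2)$ and
$e_2=\frac3{16}-\frac u2$. Then $e_1-g=u^2(1-\frac23u)\geq2ue_1$, so the
first term of (\ref{eq:num}) is at most $1-2u$. The second is at most $2u$,
because $1-4u+2u^2\leq\frac32-4u$. For $\frac14\leq u<\frac3{10}$ we have
$e_1=\frac18(1-u)^2-\frac1{384}>\frac1{20}$, $e_2=(\frac12-u)^2>\frac1{25}$
and $g<\frac1{50}$, so (\ref{eq:num}) holds again. Since
$1-1/\sqrt2<\frac3{10}$, this completes the proof of (\ref{eq:key}).

By (\ref{eq:mom}) and (\ref{eq:key}), the first term of (\ref{eq:Qh}) is at
least $(1+\beta)\kappa\bar f_\downarrow$. Thus
\begin{equation}
Q_{\rm h}\geq\frac{1-\beta}{1+\beta}\;
4\alpha\int_0^1du\,\kappa^u\,{\mathbb E}_uJ\geq0\;.
\end{equation}
If $Q_{\rm h}=0$, then (\ref{eq:R}) and (\ref{eq:tri}) show that all four $h$
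vanish. In that case $V$ commutes with every spin matrix, and
$F\equiv\bar F$.

\subsection{Integration over the proper time}
For $\mu>0$, let $G=(H+\mu)^{-1}$. Changing variables to the four times
$ts_i$, we have
\begin{equation}\label{eq:res}
\int_0^\infty dt\,t^3e^{-t\mu}\,{\cal N}=\frac12{\sum}'\,
\Tr G_{pq}G_{\dot p\dot q}G_{qp}G_{\dot q\dot p}\;,
\end{equation}
where the prime excludes the terms with both $p=q$ and $\dot p=\dot q$. The
integrals converge absolutely, since each trace in ${\cal N}$ is bounded by
$\Tr\rho$, which is $O(t^{-2})$ at small $t$.

The right hand side of (\ref{eq:res}) is non-negative. For fixed $p\neq q$,
the sum over $\dot p,\dot q$ equals $\Tr XG_-X^\dagger G_-\geq0$, where
$G_-\geq0$ is the negative chirality part of $G$ and $X=1\otimes G_{pq}$.
Each remaining term has the form $\Tr G_{pp}XG_{pp}X^\dagger\geq0$, with
$X=G_{\dot p\dot q}$.

The coefficient $\alpha$ in (\ref{eq:QN}) provides weights of exactly this
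form, one for each Landau level. The functions
$\chi_L(t)=4\sinh^2(tb)\sum_{l=1}^Ll\,e^{-2ltb}$ increase to $1$ as
$L\to\infty$, and
\begin{equation}
t\,\chi_L(t)\,\alpha(tb)=4b^2t^3\sum_{l=1}^Ll\,e^{-2ltb}\;.
\end{equation}
Hence (\ref{eq:master}), (\ref{eq:QN}) and (\ref{eq:res}) give
\begin{equation}
\int_0^\infty dt\;t\,\chi_L\,e^{-tm^2}(K-\bar K)\geq
\int_0^\infty dt\;t\,\chi_L\,e^{-tm^2}\int_kQ_{\rm h}\;.
\end{equation}
The right hand side is positive and increases with $L$. The left hand side
converges, because $K-\bar K$ is bounded when $d=4$. This proves
(\ref{eq:B}).

For the other weights in (B), $w(t)/t$ is a product of factors $1/t$ and
$(1-e^{-tM^2})/t$. It is therefore a positive superposition of exponentials
$e^{-t\mu}$, $\mu\geq0$, and $\delta\Gamma_w>0$ follows by integrating
(\ref{eq:B}) over the squared mass.

\section{General mean fields in $d$ dimensions}\label{sec:gen}
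We now allow all the $b_j$ to be non-zero, and expand in the mean Zeeman term
of (\ref{eq:V}). The fluctuation is kept exactly, in
\begin{equation}
\varrho=e^{-tV}\;,\qquad
h^2=\sum_\mu\big\|[\gamma_\mu,\varrho^{1/2}]\big\|_2^2\;.
\end{equation}
We shall bound the leading term from below, and all the corrections from
above, by multiples of the same quantity $h^2$. This makes the result uniform
in the fluctuation.

\subsection{A remainder estimate}
Let $\omega^{1/2}$ be the average of $U\varrho^{1/2}U^\dagger$ over the $2^d$
products $U$ of distinct $\gamma$ matrices. Then $\omega$ commutes with every
spin matrix, and $\eta\equiv\|\varrho^{1/2}-\omega^{1/2}\|_2\leq\sqrt d\,h$.
Let $\varrho_i=U_i\varrho U_i^\dagger$, where $U_1,\dots,U_r$ and $X$ are
unitary spin matrices. We claim that, for $s_i\geq0$ with $\sum s_i=1$,
\begin{equation}\label{eq:rem}
\Big|\Tr\varrho_1^{s_1}\cdots\varrho_r^{s_r}X-\sum_is_i\Tr\varrho_iX\Big|
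\leq C\,r^4\eta^2\;,
\end{equation}
where $C$ denotes a numerical constant.

Put $\delta_i(z)=\varrho_i^z-\omega^z$, expand the product, and classify the
terms by their first and last factors $\delta$. The trace becomes
\begin{equation}\label{eq:exp}
\Tr\omega X+\sum_i\Tr\delta_i(s_i)\,\omega^{1-s_i}X+\sum_{i<l}\Phi_{il}\;,
\qquad
\Phi_{il}=\Tr X\omega^{s_0}\delta_i(s_i)\varrho_{i+1}^{s_{i+1}}\cdots
\varrho_{l-1}^{s_{l-1}}\delta_l(s_l)\;,
\end{equation}
with $s_0=1-s_i-\dots-s_l$. Diagonalize $X$ and $\omega$ together, and use
$0\leq sx+(1-s)y-x^sy^{1-s}\leq(\sqrt x-\sqrt y)^2$. This shows that the
$i$-th term of the first sum differs from $s_i\Tr(\varrho_i-\omega)X$ by at
most $\eta^2$. It remains to prove that $|\Phi_{il}|\leq Cr^2\eta^2$.

We continue $\Phi_{il}$ to complex exponents $z_0,z_i,\dots,z_l$, with
non-negative real parts and unit sum. It is bounded there by H\"older's
inequality. By the three-lines theorem, the logarithm of the supremum of
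$|\Phi_{il}\exp\sum z_j^2|$ over the imaginary parts $\tau_j$ is a convex
function of the real parts. So we only need to consider the case in which one
real part is $1$ and the others vanish.

Comparing eigenvalues as in (\ref{eq:f}), and using the Lipschitz constant of
$x^{1+2i\tau}$, we have
\begin{equation}\label{eq:lip}
\|\delta_j(\tfrac12+i\tau)\|_2\leq(1+2|\tau|)\,\eta\;,\qquad
\|\delta_j(i\tau)\,\omega^{1/2}\|_2\leq2(1+|\tau|)\,\eta\;.
\end{equation}
Let $\Theta=\sum_j(1+|\tau_j|)$. Let $\zeta$ be $\omega$ or one of the
$\varrho_j$, and let ${\cal U}$ be any product of the unitary factors $X$,
$\omega^{i\tau_j}$, $\varrho_j^{i\tau_j}$ that occur in $\Phi_{il}$. Then
\begin{equation}\label{eq:transport}
\|\delta_j(i\tau_j)\,{\cal U}\,\zeta^{1/2}\|_2\leq C\Theta\eta\;,
\end{equation}
and the same holds with the factors in the reverse order. To see this, first
replace $\zeta^{1/2}$ by $\omega^{1/2}$. Then replace the powers of the
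$\varrho$'s in ${\cal U}$ by powers of $\omega$, from right to left. Each
step, and the final term, is bounded by (\ref{eq:lip}).

If the real part $1$ belongs to a power of $\omega$ or of some $\varrho_j$,
we split that operator into two square roots, and pair one with each
$\delta$. The Cauchy-Schwarz inequality and (\ref{eq:transport}) give
$|\Phi_{il}|\leq C\Theta^2\eta^2$. If it belongs to $\delta_j$, with $j=i$ or
$l$, we write
\begin{equation}
\delta_j(1+i\tau)=\delta_j(\tfrac12+i\tau)\,\varrho_j^{1/2}
+\omega^{1/2+i\tau}\,\delta_j(\tfrac12)\;,
\end{equation}
and in each term pair the free square root with the other $\delta$. This
gives the same bound. Since $\Theta^2\exp(-\sum\tau_j^2)\leq Cr^2$, the
estimate (\ref{eq:rem}) follows.

\subsection{Expansion in the mean field}
Let $Q_0$ be the expression $Q$ with all $c_j=0$ and with $\varrho$ in place
of $\rho$:
\begin{equation}
Q_0=\Tr\varrho-\re\,(-i)^n\!\int d^ds\,
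\langle\gamma_1(s_1)\cdots\gamma_d(s_d)\rangle\;.
\end{equation}
We apply (\ref{eq:holder}), cutting each arc at its midpoint and absorbing
$\gamma_*$ into one insertion. As in (\ref{eq:J}), the modulus of the
integrand is at most $\Tr\varrho-\sum_\mu\ell_\mu f_\mu(\theta_\mu)$, where
$f_\mu$ corresponds to $E=\gamma_\mu$ and $\lambda=\lambda'=1$. The number
$\ell_\mu\min(\theta_\mu,1-\theta_\mu)$ is half the distance from $s_\mu$ to
the nearest other time, and the mean of that distance is
$\int_0^{1/2}dx\,(1-2x)^{d-1}=1/(2d)$. Thus (\ref{eq:fh}) gives
\begin{equation}\label{eq:Q0}
Q_0\geq\frac{h^2}{4d}\;.
\end{equation}

Next we insert in $\Tr\rho-\Lambda$ the Duhamel expansion of
$\rho^s=\exp[s(-tV+\sum c_j\sigma_j)]$. The terms of order $l$ are traces of
the form (\ref{eq:rem}), with $r\leq d+l+1$. Their total weight is at most a
constant times $(t|b|)^l/l!$. The linear parts $\sum s_i\Tr\varrho_iX$ of all
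these terms add up to $\Tr\varrho\,{\cal Y}$, where ${\cal Y}$ is a spin
matrix that depends only on the $c_j$.

We claim that $\Tr\varrho\,{\cal Y}=0$. It is enough to show that
$\tr v{\cal Y}=0$ for every Hermitian spin matrix $v$ commuting with
$\gamma_*$. Apply the same expansion on the spinor space alone, with
$\varrho=e^{\epsilon v}$. Then $\eta=O(\epsilon)$, so $\tr v{\cal Y}$ is the
derivative of $\Tr\rho-\Lambda$ at $\epsilon=0$. This derivative is invariant
under rotations in each plane. We may therefore take $v$ to be diagonal, and
by linearity to be a product $\prod_jv_j(\sigma_j)$. The derivative then
inserts $v$ at one time in each spin history, and it factorizes over the
planes. In $\Lambda$, the two values of a spin at that time have the weights
\begin{equation}
\beta e^{c}+2\alpha e^c\!\int_0^1\!du\,(1-u)\kappa^u=e^{c}\;,\qquad
-\beta e^{-c}+2\alpha e^c\!\int_0^1\!du\,u\,\kappa^u=e^{-c}\;,
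\end{equation}
by (\ref{eq:mom}). These are also their weights in $\Tr\rho$, which proves
the claim. It holds in particular when all $c_j=0$.

Only the remainders (\ref{eq:rem}) are therefore left in $Q-Q_0$. In the
terms with $l=0$, the coefficients differ from those of $Q_0$ by $O(t|b|)$,
since $\alpha=1+O(c)$ and $\beta=O(c)$. Summing over $l$ and using
(\ref{eq:Q0}), we arrive at
\begin{equation}\label{eq:phi}
Q\geq\varphi(t)\,h^2\;,\qquad
\varphi(t)=\frac1{4d}-B_d\,t|b|\,e^{2t|b|}\;,
\end{equation}
where $B_d>0$ depends only on $d$. By (\ref{eq:V}), $h=0$ only if
$F\equiv\bar F$. This proves the first part of (C), and also the second part
if $|b|=0$.

For $|b|>0$, the function $\varphi$ decreases and vanishes at a single point
$t_*$. Since $H\geq0$, the eigenvalues $v_i$ of $V$ are at least $-|b|$.
Hence
\begin{equation}
\frac{e^{-t|b|}\,h^2}{t^2}=\frac14\sum_{\mu,i,l}|(\gamma_\mu)_{il}|^2
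\left(\int_{v_i}^{v_l}dx\,e^{-t(x+|b|)/2}\right)^2
\end{equation}
is non-increasing in $t$. So is $\Psi(t)=w(t)\,t^{-d-2}e^{-t|b|}h^2$, and it
follows that $\Psi(t)\varphi(t)\geq\Psi(t_*)\varphi(t)$ for all $t$. For
$m^2>3|b|$, (\ref{eq:phi}) then yields
\begin{equation}
\int_0^\infty dt\,w\,e^{-tm^2}Q\geq\Psi(t_*)\,(d+2)!
\left[\frac{1}{4d\,(m^2-|b|)^{d+3}}
-\frac{(d+3)B_d|b|}{(m^2-3|b|)^{d+4}}\right]\;.
\end{equation}
The bracket is positive once $m^2/|b|$ exceeds a constant that depends only
on $d$. Integration over $k$ completes the proof of (C).

\section{Conclusions}\label{sec:concl}
We have shown that the constant-field determinant in $2+1$ dimensions is the
largest, in modulus, among all periodic backgrounds with the same flux, and
that the corresponding inequality holds at every proper time. The Maxwell
term is also minimized by the constant field. Thus, for fermions and periodic
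fields, the question of~\cite{CDD2} has a negative answer for every mass and
coupling, even when dependence on the Euclidean time is allowed.

In $3+1$ dimensions, we proved that no periodic fluctuation of a constant
magnetic field, Abelian or not, lowers the Pauli-Villars effective action or
the condensate. For mean fields with $\bar{\bf E}\cdot\bar{\bf B}\neq0$, and
in higher dimensions, the same is true when $m^2\geq C_d|b|$. That condition
restricts only the mean field. All the bounds are attained, and only by the
constant field strength.

The results have definite limits. In four or more dimensions they refer to
the regularized action, before the charge renormalization subtraction. They
say nothing about the phase of the determinant, and they do not cover
non-Abelian bundles with additional instanton number. We have not computed
$\epsilon_d$ or $C_d$. Finally, we have not settled whether
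$K(t)\geq\bar K(t)$ holds for all $t$ in four dimensions, or whether the
condition on the mass can be removed when both $b_1$ and $b_2$ are non-zero.

\end{document}
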